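\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\compl}{\mathsf{C}}

\begin{document}

\title[Levels of knotting via permutations]{Levels of knotting of spatial handlebodies via permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a genus 2 handlebody $H\subset S^3$, Benedetti and Frigerio defined eight instances of knotting of $H$ and determined all the implications between them. We give a short, self-contained proof of their theorem. Its four counterexamples are certified by homomorphisms to the symmetric groups on three or four letters which send the group of $\partial H$ to a subgroup of order two. Its one equivalence follows from transversality.
\end{abstract}

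\maketitle

\section{Introduction}

Let $H$ be a genus 2 handlebody in $S^3$, and let $M$ be the closure of its complement. One may measure the knotting of $H$ by asking how simple a spine of $H$ can be. Benedetti and Frigerio~\cite{BF} turned this question into eight \emph{instances of knotting}. Their main theorem \cite[Theorem 3.3]{BF}, restated below as Theorem~\ref{main}, settles which instances imply which. It consists of one equivalence and four non-implications. The difficulty in each non-implication is that infinitely many spines must be controlled at once.

The proof in~\cite{BF} has two parts. The first computes quandle invariants of specially designed tangles. The second develops a theory of \emph{handlebody patterns}, and combines it with Nielsen's results on primitive words and with the existence of homology boundary links that are not boundary links. We know of no other proof of the whole theorem.

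Here all four non-implications rest on one device: a permutation representation of $\pi_1(M)$ under which the image of $\pi_1(\partial M)$ is generated by a single transposition $\tau$. Such a representation descends to the group of \emph{every} constituent link, and sends the two meridians of that link into $\{1,\tau\}$. Two of the examples are planar $\theta$--graphs with trefoils tied in their edges, and for them the proof ends with the inequalities $3^3>3^2$ and $3^6>3^5$. For the other two it ends with the remark that one transposition does not generate $\Sym_3$, and two do not generate $\Sym_4$.

No result of~\cite{BF} is used. From topology we need only standard tools: van Kampen's theorem, Wirtinger presentations, Alexander duality and transversality. From group theory we need three textbook facts, stated in Subsection~\ref{epi}. Several underlying ideas are classical or already present in~\cite{BF}; they are credited at the beginning of Sections~\ref{colour} and~\ref{free}.

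\section{Basic facts on spines and their groups}\label{basic}

All objects are tame, and all handlebodies have genus 2. For a graph, link or handlebody $Y\subset S^3$ we write $\compl(Y)$ for its exterior and $\pi(Y)$ for $\pi_1(\compl(Y))$. A \emph{spine} of $H$ is a handcuff graph $\Gamma$ with regular neighbourhood $H$. It consists of a \emph{constituent link} $L_\Gamma=K_1\cup K_2$ and an arc, the \emph{isthmus}, joining $K_1$ to $K_2$. Throughout the paper we set
$$
M=\compl(H),\qquad G=\pi_1(M),\qquad P=\mathrm{Im}\big(\pi_1(\partial M)\to G\big),
$$
with base point on $\partial M$. Moving the base point along $\partial M$ does not affect the pair $(G,P)$, which is defined without reference to a spine. By Alexander duality, $G/[G,G]\cong\Z^2$.

A spine $\Gamma$ splits $H$ into two solid tori $N(K_1)$, $N(K_2)$ and a $1$--handle around the isthmus. Put the base point on this handle. Let $m_i,\ell_i\in P$ be the loops which follow the handle to $\partial N(K_i)$, run along a meridian or a preferred longitude respectively, and come back. We use the same symbols for their images in $\pi(L_\Gamma)$.

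\begin{lem}\label{groups}
Let $\Gamma$ be a spine of $H$, and let $L=L_\Gamma$.
\begin{enumerate}
\item $P$ is generated by $m_1,\ell_1,m_2,\ell_2$.
\item $\pi(L)$ is obtained from $G$ by adding the relation $[m_1,\ell_1]=1$, and $\pi(K_1)$ by adding the further relation $m_2=1$.
\item For every $g\in\pi(L)$ there is a handcuff graph with constituent link $L$ whose pair of meridians in $\pi(L)$ is $(m_1,\,gm_2g^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): These loops are standard generators for the genus 2 surface $\partial M$.

(2): Erasing the isthmus attaches a $2$--handle to $M$ along the boundary of the punctured torus carrying $m_1$ and $\ell_1$. Erasing $K_2$ then kills $m_2$.

(3): Let $\alpha$ be the part of the isthmus in $\compl(L)$, oriented from $K_1$ to $K_2$, and base $\pi(L)$ at its initial point. By general position, the path $g\cdot\alpha$ is homotopic relative to its endpoints to a properly embedded arc. Use this arc in place of $\alpha$. (In general this changes the handlebody.)
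\end{proof}

\section{Instances of knotting: statement of the main result}

We recall the definitions of~\cite{BF}. A \emph{cut system} of $\compl(L)$ or of $\compl(H)$ consists of two disjoint, connected, two-sided, properly embedded surfaces with connected complement. A $2$--component link $L$ is a \emph{homology boundary link} if $\compl(L)$ has a cut system, whose members are then called \emph{generalized Seifert surfaces}. It is a \emph{boundary link} if its components bound disjoint Seifert surfaces. These form a cut system, since each is crossed once by a meridian which misses the other.

For $k=1,\dots,4$, the handlebody $H$ is \emph{$(k)_S$-knotted} if no spine $\Gamma$ of $H$ has the $k$--th property in the middle column below. It is \emph{$(k)_L$-knotted} if no spine has the $k$--th property in the right column.
\begin{center}
\begin{tabular}{c|l|l}
$k$ & $\Gamma$ is & $L_\Gamma$ is\\ \hline
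1 & planar & trivial\\
2 & a split spine & split\\
3 & a boundary spine & a boundary link\\
4 & a homology boundary spine & a homology boundary link
\end{tabular}
\end{center}
Here $\Gamma$ is a \emph{split spine} if some $2$--sphere meets it transversely in a single point, interior to the isthmus. It is a \emph{boundary spine} (resp.\ a \emph{homology boundary spine}) if $L_\Gamma$ has disjoint Seifert surfaces (resp.\ generalized Seifert surfaces) whose interiors miss $\Gamma$.

\begin{teo}[Benedetti--Frigerio]\label{main}
For genus 2 handlebodies in $S^3$:
\begin{enumerate}
\item $(1)_L$-knotted $\not\Rightarrow$ $(2)_S$-knotted \hfill {\rm (Proposition~\ref{p1})}
\item $(2)_L$-knotted $\not\Rightarrow$ $(3)_S$-knotted \hfill {\rm (Proposition~\ref{p2})}
\item $(3)_L$-knotted $\not\Rightarrow$ $(4)_L$-knotted \hfill {\rm (Proposition~\ref{p3})}
\item $(4)_L$-knotted $\Leftrightarrow$ $(4)_S$-knotted \hfill {\rm (Proposition~\ref{p4})}
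\item $(3)_S$-knotted $\not\Rightarrow$ $(1)_L$-knotted \hfill {\rm (Proposition~\ref{p5})}
\end{enumerate}
\end{teo}

As observed in~\cite{BF}, it follows that all valid implications are generated by (4) and by the elementary ones $(k+1)_S\Rightarrow(k)_S$, $(k+1)_L\Rightarrow(k)_L$ and $(k)_L\Rightarrow(k)_S$. Indeed, any other would yield either $(k)_L\Rightarrow(k+1)_S$ for some $k\leq3$, or $(3)_S\Rightarrow(1)_L$.

\section{Coloring obstructions}\label{colour}

In this Section we prove points (1) and (2) of Theorem~\ref{main}. By a \emph{coloring} of a group we mean a homomorphism to $\Sym_3$. Its \emph{sign} is its composition with the sign map $\Sym_3\to\{\pm1\}$. Since $\Sym_3$ has three elements of each sign,
\begin{equation}\label{bound}
\text{a group on $r$ generators has at most $3^r$ colorings of a given sign.}
\end{equation}

Colorings go back to Fox~\cite{Fox}, and were extended to handlebodies in the language of quandles by Ishii and Iwakiri~\cite{Ishii,II}. The fact that coloring numbers multiply over a split link is also the source of the obstructions in \cite[Section 5]{BF}. In later related work, Murao~\cite{Murao} used colorings to constrain constituent handlebody-knots, and Bellettini, Paolini and Wang~\cite{BPW} combined homomorphism counts with bounds on the number of generators to prove irreducibility. The simplification here comes from the choice of examples, whose colorings can be written down at sight.

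\subsection{Two $\theta$--graphs}
Take a planar $\theta$--graph with edges $e_1,e_2,e_3$. For $n=2,3$, tie a small trefoil in each of $e_1,\dots,e_n$, and let $H_n$ be a regular neighbourhood of the result.

The exterior of the planar graph is $\Sigma\times[0,1]$, where $\Sigma$ is a pair of pants and the three annuli $\partial\Sigma\times[0,1]$ surround the edges. Tying a trefoil in $e_i$ glues a trefoil exterior $E_i$ to the $i$--th annulus, along a meridional annulus of $\partial E_i$. By van Kampen's theorem, the group of $H_n$ is
$$
G=\big\langle a_1,a_2,a_3,b_1,\dots,b_n\ \big|\ a_1a_2a_3=1,\ \ a_ib_ia_i=b_ia_ib_i\ \ (i\leq n)\big\rangle .
$$
Here $\pi_1(E_i)$ is generated by the conjugate meridians $a_i,b_i$, and $\pi_1(\partial E_i)$ by $a_i$ and a longitude $\lambda_i$ commuting with $a_i$. The surface $\partial M$ lies in the union of $\Sigma\times[0,1]$ and the tori $\partial E_i$. Hence, with base point on $\Sigma\times\{0\}$,
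\begin{equation}\label{periph}
P\subseteq\langle a_1,a_2,a_3,\lambda_1,\dots,\lambda_n\rangle .
\end{equation}

\begin{lem}\label{27}
Let $\{i,j,k\}=\{1,2,3\}$ with $i,j\leq n$, and let $\chi\colon G\to\{\pm1\}$ be the homomorphism with $\chi(a_i)=\chi(a_j)=-1$ and $\chi(a_k)=1$. There are $27$ colorings of $G$ of sign $\chi$, each of which maps $P$ into the subgroup generated by a transposition. They all descend to $\pi(L_\Gamma)$, for every spine $\Gamma$ of $H_n$.
\end{lem}

\begin{proof}
Choose transpositions $\tau,\sigma,\sigma'\in\Sym_3$, not necessarily distinct, and set
$$
a_i,a_j\mapsto\tau,\qquad b_i\mapsto\sigma,\qquad b_j\mapsto\sigma' .
$$
Send $a_k$ to $1$, and also $b_k$ if it is present. The relations hold because $\tau^2=1$ and any two transpositions of $\Sym_3$ satisfy the braid relation. The images of $\lambda_i$ and $\lambda_j$ commute with $\tau$, so they lie in $\{1,\tau\}$. The image of $\lambda_k$, if present, is $1$. By~\eqref{periph}, $P$ is mapped into $\{1,\tau\}$. In particular $[m_1,\ell_1]$ is killed for every spine, and Lemma~\ref{groups}(2) gives the last assertion.
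\end{proof}

\subsection{$(1)_L$-knotting does not force $(2)_S$-knotting}

\begin{prop}\label{p1}
$H_2$ has a split spine, but no trivial constituent link.
\end{prop}

\begin{proof}
Contract the unknotted edge $e_3$, and expand the resulting vertex into an isthmus between the loops $e_1$ and $e_2$. This preserves the regular neighbourhood, and produces a planar handcuff graph with a small trefoil tied in each loop, which is a split spine.

By Lemma~\ref{27}, the group of every constituent link has at least $3^3$ colorings of the same sign. By~\eqref{bound} it is not generated by two elements, so the link is not trivial.
\end{proof}

\subsection{$(2)_L$-knotting does not force $(3)_S$-knotting}

\begin{prop}\label{p2}
$H_3$ has a boundary spine, but no split constituent link.
\end{prop}

\begin{proof}
The boundary spine is obtained by unzipping $e_3$. Precisely, let $S$ be a Seifert surface of a trefoil $T$, and let $S\times[0,1]\subset S^3$ be a thin product. Divide $T$ into a short arc $A$ and a long arc $B$, and fix $p\in B$. The complex $(T\times\{0,1\})\cup(B\times[0,1])$ collapses onto each of the graphs
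$$
\Gamma_0=(T\times\{0,1\})\cup(\{p\}\times[0,1]),\qquad
\Theta=\partial(A\times[0,1])\cup(B\times\{\tfrac12\}),
$$
which therefore have the same regular neighbourhood. The graph $\Theta$ is a planar $\theta$--graph with a trefoil tied in the edge $B\times\{\frac12\}$. The graph $\Gamma_0$ is a boundary spine, with Seifert surfaces $S\times\{0\}$ and $S\times\{1\}$. Now tie a small trefoil in each of the arcs $A\times\{0\}$ and $A\times\{1\}$, by taking boundary connected sums of these surfaces with small copies of $S$. The collapses are unaffected, so $\Gamma_0$ becomes a boundary spine of $H_3$.

Next let $\Gamma$ be any spine of $H_3$. The linking number with $K_1$ modulo 2 gives a homomorphism $\chi\colon G\to\{\pm1\}$ with $\chi(m_1)=-1$ and $\chi(m_2)=1$. The $a_i$ generate the abelianization of $G$ and have trivial product, so $\chi$ equals $-1$ on exactly two of them. Each of the $27$ colorings given by Lemma~\ref{27} sends $m_2\in P$ to an even element of some $\{1,\tau\}$, that is, to $1$. By Lemma~\ref{groups}(2), we obtain $27$ colorings of $\pi(K_1)$ of the same sign. The same holds for $\pi(K_2)$.

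If $L_\Gamma$ were split, then $\pi(L_\Gamma)\cong\pi(K_1)*\pi(K_2)$ would have at least $27^2=3^6$ colorings of the same sign. This contradicts~\eqref{bound}, because $\pi(L_\Gamma)$ is a quotient of $G$, which is generated by the five elements $a_1,a_2,b_1,b_2,b_3$.
\end{proof}

\section{Free quotient obstructions}\label{free}

In this Section we prove points (3), (4) and (5) of Theorem~\ref{main}. Let $F$ be the free group on $t_1,t_2$.

The description of (homology) boundary links by epimorphisms onto $F$ goes back to Smythe~\cite{Smythe}, and Lemma~\ref{stallings} is due to Stallings~\cite{Stallings}. The idea of examining the image of $P$ in $F$ comes from Jaco and McMillan~\cite{JM}, and is the starting point of \cite[Section 6]{BF}, where examples are likewise produced by varying the isthmus. The first example for point (5), also a trivial link with a suitable isthmus, is Lambert's~\cite{Lambert}. The link in Proposition~\ref{p3} is an instance of the fusion construction of Cochran and Levine~\cite{CL}. What we add is the passage to a finite quotient of $F$, which makes patterns and primitive words unnecessary.

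\subsection{Epimorphisms onto $F$}\label{epi}
Write $\gamma_n$ for the terms of the lower central series. We use three standard facts (see~\cite{MKS}):
\begin{itemize}
\item commuting elements of $F$ are powers of a common element;
\item a subgroup of a nilpotent group which surjects onto the abelianization is the whole group;
\item $\bigcap_n\gamma_nF=\{1\}$ (Magnus).
\end{itemize}
Note that an epimorphism from $G$ or $\pi(L_\Gamma)$ onto $F$ induces a surjection $\Z^2\to\Z^2$ on abelianizations, hence an isomorphism.

\begin{lem}\label{stallings}
All epimorphisms $\varphi\colon G\to F$ have the same kernel, namely $\bigcap_n\gamma_nG$.
\end{lem}

\begin{proof}
The kernel contains $\bigcap_n\gamma_nG$ by Magnus' theorem. Conversely, choose a homomorphism $s\colon F\to G$ with $\varphi s=\mathrm{id}$. Then $s(F)$ surjects onto $G/[G,G]$, hence onto $G/\gamma_nG$ for every $n$. So any $g\in\ker\varphi$ can be written as $s(u)c$ with $c\in\gamma_nG$. Applying $\varphi$ gives $u=\varphi(c)^{-1}\in\gamma_nF$, whence $g\in\gamma_nG$.
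\end{proof}

\begin{lem}\label{long}
Every epimorphism $\varphi\colon\pi(L_\Gamma)\to F$ kills $\ell_1$ and $\ell_2$.
\end{lem}

\begin{proof}
The commuting elements $\varphi(m_1)$ and $\varphi(\ell_1)$ are powers of some $u\in F$. Since $\varphi(m_1),\varphi(m_2)$ give a basis of $F/[F,F]$, we have $\varphi(m_1)=u^{\pm1}$, so $\varphi(\ell_1)=\varphi(m_1)^r$ for some $r$. But $\ell_1$ is homologous to a multiple of $m_2$, so $r=0$. The argument for $\ell_2$ is symmetric.
\end{proof}

A cut system $S_1,S_2$ of $\compl(L_\Gamma)$ defines a \emph{crossing homomorphism} $\psi\colon\pi(L_\Gamma)\to F$: follow a loop, and write $t_i^{\pm1}$ whenever it crosses $S_i$, according to the direction. It is onto, because the complement of the surfaces is connected. If the $S_i$ are Seifert surfaces, then a small meridian of $K_i$ crosses $S_i$ once and misses the other surface. Thus, for suitable coorientations:
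\begin{enumerate}
\item[(L)] if $L_\Gamma$ is a boundary link, some epimorphism $\psi\colon\pi(L_\Gamma)\to F$ sends each $m_i$ to a conjugate of $t_i$;
\item[(S)] if $\Gamma$ is a boundary spine, we may take $\psi(m_i)=t_i$, since no crossing occurs along the isthmus.
\end{enumerate}

\subsection{$(4)_L$-knotting and $(4)_S$-knotting coincide}

\begin{prop}\label{p4}
For a spine $\Gamma$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ is a homology boundary spine;
\item[(b)] $L_\Gamma$ is a homology boundary link;
\item[(c)] there is an epimorphism $\varphi\colon\pi(L_\Gamma)\to F$.
\end{enumerate}
\end{prop}

\begin{proof}
By definition (a) implies (b), and the crossing homomorphism shows that (b) implies (c). Assuming (c), we perform the Pontryagin--Thom construction relative to the isthmus.

Let $X=\compl(L_\Gamma)$, let $\alpha$ be the part of the isthmus in $X$, and identify $F$ with $\pi_1(S^1\vee S^1)$. Define $f\colon\partial X\cup\alpha\to S^1\vee S^1$ as follows. Send $\alpha$ to the wedge point. On $\partial N(K_i)$, project along the longitudes to the meridian circle, and then follow a loop representing $\varphi(m_i)$. By Lemma~\ref{long}, $f_*$ agrees with $\varphi$ on the generators $m_i,\ell_i$ of $\pi_1(\partial X\cup\alpha)$. As $S^1\vee S^1$ is aspherical, $f$ extends to a map on $X$ inducing $\varphi$.

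Take a generic point in each circle, and make $f$ transverse to these points without changing it on $\partial X\cup\alpha$. Their preimage is a two-sided properly embedded surface $S$, which misses $\alpha$ and is bounded by longitudes. Let $D$ be its dual graph, with a vertex for each component of $X\setminus S$ and an edge for each component of $S$. The value of $\varphi$ on a loop is read from its crossings with $S$, so $\varphi$ factors through $\pi_1(D)$. Hence at least two edges of $D$ lie outside a maximal tree, and the two corresponding components of $S$ form a cut system missing $\alpha$. Extend these surfaces to $L_\Gamma$ by radial annuli in the $N(K_i)$. The isthmus meets each $N(K_i)$ in a radius ending off $S$, so the interiors of the extended surfaces miss $\Gamma$.
\end{proof}

\subsection{Transpositions as an obstruction}

\begin{lem}\label{obstruction}
Let $L$ be a $2$--component link. Let $\varphi\colon\pi(L)\to F$ and $\rho\colon F\to\Sym_n$ be epimorphisms such that $\rho\varphi$ sends the meridians of both components to transpositions. Then $L$ is a constituent link of a handlebody $H$ which is $(3)_S$-knotted if $n\geq3$, and $(3)_L$-knotted if $n\geq4$.
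\end{lem}

\begin{proof}
All transpositions are conjugate, and $\rho\varphi$ is onto. By Lemma~\ref{groups}(3), we can therefore choose an isthmus for $L$ such that $\rho\varphi(m_1)$ and $\rho\varphi(m_2)$ are the same transposition $\tau$. Let $H$ be the resulting handlebody, and regard $\varphi$ as an epimorphism $G\to F$. Lemmas~\ref{groups}(1) and~\ref{long} give
$$
\rho\varphi(P)=\{1,\tau\}.
$$

Suppose that $\Gamma'$ is a spine of $H$ whose constituent link is a boundary link, with meridians $m_1',m_2'\in P$. Then (L) gives an epimorphism $\psi\colon G\to\pi(L_{\Gamma'})\to F$. By Lemma~\ref{stallings}, $\rho\varphi=\rho'\psi$ for some epimorphism $\rho'\colon F\to\Sym_n$. So $\Sym_n$ is generated by $\rho'(t_1)$ and $\rho'(t_2)$, and $\rho'(t_i)$ is conjugate to $\rho\varphi(m_i')\in\{1,\tau\}$. Two transpositions generate a group of order at most $6$, so $n\leq3$.

If $\Gamma'$ is a boundary spine, then by (S) we may assume that $\rho'(t_1)$ and $\rho'(t_2)$ themselves lie in $\{1,\tau\}$, so $n\leq2$.
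\end{proof}

\subsection{$(3)_S$-knotting does not force $(1)_L$-knotting}

\begin{prop}\label{p5}
Some $(3)_S$-knotted handlebody has a trivial constituent link.
\end{prop}

\begin{proof}
The group of the trivial link is free on two meridians. Send them to $(12)$ and $(23)$ in $\Sym_3$, and apply Lemma~\ref{obstruction}.
\end{proof}

\subsection{$(3)_L$-knotting does not force $(4)_L$-knotting}

\begin{prop}\label{p3}
Some $(3)_L$-knotted handlebody has a constituent link which is a homology boundary link.
\end{prop}

\begin{proof}
Consider the group
$$
R=\big\langle x,y,z\ \big|\ y=(zxy)\,x\,(zxy)^{-1}\big\rangle .
$$
Replacing the generator $z$ by $t=zxy$ turns the relation into $y=txt^{-1}$. Hence $R$ is free on $x$ and $t$, and we identify it with $F$. The assignment
$$
x\mapsto(12),\qquad y\mapsto(23),\qquad z\mapsto(14)
$$
respects the relation: conjugating $(12)$ successively by $(23)$, $(12)$, $(14)$ gives $(13)$, $(23)$, $(23)$. It thus defines an epimorphism $\rho\colon R\to\Sym_4$. By Lemma~\ref{obstruction} and Proposition~\ref{p4}, it suffices to find a $2$--component link $L$ and an epimorphism $\varphi\colon\pi(L)\to R$ sending meridians to conjugates of $x,y,z$.

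Draw three disjoint discs in the plane, with counterclockwise boundaries $C_x,C_y,C_z$. Run a thin untwisted band from the outside of $C_x$ to the outside of $C_y$. On its way, let it traverse the discs of $C_y$, $C_x$, $C_z$, in this order, each time passing once under and once over the boundary circle. Let $L$ consist of $C_z$ and of the band sum of $C_x$ and $C_y$. The orientations of the circles orient $L$, and the two edges of the band run in opposite directions.

We define $\varphi$ by labelling the arcs of this diagram according to the Wirtinger rule. Label $C_x,C_y,C_z$ by $x,y,z$, so that both edges of the band start with the label $x$.
\begin{itemize}
\item When the band passes under $C_v$, the common label $u$ of its edges becomes $v^{\pm1}uv^{\mp1}$. The sign depends on whether the underpass occurs on entering or on leaving the disc. We always choose the option giving $vuv^{-1}$.
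\item When any strand passes under the band, its label is conjugated by $u^{\pm1}$ and then by $u^{\mp1}$. So only the short arc beneath the band is affected, and the strand emerges with its label unchanged.
\end{itemize}
The edges of the band therefore arrive at $C_y$ with the label $(zxy)x(zxy)^{-1}$, which equals $y$ in $R$. All the Wirtinger relations hold, and the resulting homomorphism $\varphi$ is onto because $x,y,z$ occur as labels.
\end{proof}

Together, Propositions~\ref{p1}, \ref{p2}, \ref{p4}, \ref{p5} and~\ref{p3} prove Theorem~\ref{main}.

\section{Final remarks}

Like the corresponding examples in~\cite{BF}, our last two handlebodies are knotted for reasons intrinsic to $M$. A cut system of $M$ is called \emph{$\partial$-connected} if each surface $S_i$ has a single boundary curve $c_i$, and \emph{$\partial_R$-connected} if each $S_i$ has a single boundary curve $c_i$ which does not separate $\partial M$. In both cases $c_1,c_2$ are independent in $H_1(\partial M)$, because $H_2(M)=0$. All the other boundary curves separate, so some loop on $\partial M$ crosses $c_i$ once and meets no other boundary curve. The image of $P$ under the crossing homomorphism $G\to F$ therefore contains conjugates of $t_1$ and $t_2$, and contains $t_1,t_2$ themselves in the $\partial$-connected case. This is all that the proof of Lemma~\ref{obstruction} requires. Hence the exterior in Proposition~\ref{p5} has no $\partial$-connected cut system, and the one in Proposition~\ref{p3} has no $\partial_R$-connected cut system.

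The paper~\cite{BF} contains further results which are not part of Theorem~\ref{main} and are not reproved here. Among them are infinite families of examples, handlebodies whose exterior has no cut system at all, and an intrinsic characterization of $(3)_S$-knotting based on the Poincar\'e conjecture in genus 2.

\end{document}
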